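\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{Example}{Example}[section]
\newcommand{\mes}{\mathop{\rm mes}\nolimits}
\newcommand{\diver}{\mathop{\rm div}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\title[]{On a criterion for finite speed of propagation
for parabolic equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\section{Introduction}

Let $n$, $m$, $N$ be positive integers, $p>1$, $0<T<\infty$, and let
$\Omega\subset{\mathbb R}^n$ be open. We use the notation $p'=p/(p-1)$ and
$\varkappa=1/(mp-1)$. The open ball with center $x$ and radius $r$ is written
$B_r^x$, and the superscript is dropped when $x=0$. The tensor of all spatial
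derivatives of order $m$ of a function $u$ is written $D^mu$.

Fix a continuous non-decreasing function $\beta:[0,\infty)\to[0,\infty)$ with
$\beta(0)=0$ and $\beta(s)>0$ for $s>0$. Nothing else is required of $\beta$.
For $v\in{\mathbb R}^N\setminus\{0\}$ set $\beta(v)=\beta(|v|)v/|v|$.
We study ${\mathbb R}^N$-valued solutions of the problem
\begin{gather}
	\partial_t\beta(u)+(-1)^m\diver^m A(x,t,D^mu)=0
	\quad\mbox{in }\Omega\times(0,T),
	\label{1.1}
	\\
	u|_{t=0}=0\quad\mbox{in }\Omega.
	\label{1.2}
\end{gather}
Here $(-1)^m\diver^m$ is the formal adjoint of $D^m$, and $A$ is a Borel
function obeying
$$
	A(x,t,\xi)\cdot\xi\ge C_1|\xi|^p,
	\qquad
	|A(x,t,\xi)|\le C_2|\xi|^{p-1}
$$
for all $x\in{\mathbb R}^n$, $t>0$, and $\xi$, where $C_1,C_2>0$.
The model case is
\begin{equation}
	\partial_t\beta(u)+(-1)^m\diver^m\left(|D^mu|^{p-2}D^mu\right)=0,
	\label{1.3}
\end{equation}
which for $p=2$ reads $\partial_t\beta(u)+(-\Delta)^mu=0$.

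A solution of \eqref{1.1}, \eqref{1.2} is a function $u$ such that
$u\in L_p(0,T;W_p^m(\omega))$ and $|u|\beta(|u|)\in L_1(\omega\times(0,T))$
for every open $\omega\Subset\Omega$, and
\begin{equation}
	\int_0^T\!\!\int_\Omega\beta(u)\cdot\partial_t\varphi\,dx\,dt
	=
	\int_0^T\!\!\int_\Omega A(x,t,D^mu)\cdot D^m\varphi\,dx\,dt
	\label{1.4}
\end{equation}
for all $\varphi\in C_0^\infty(\Omega\times(-\infty,T))$. No lateral boundary
condition is imposed. Thus $u$ may be the restriction of a solution in a larger
domain whose initial data vanish in $\Omega$.

Equation \eqref{1.1} has \emph{finite speed of propagation} if, for all $\Omega$
and $T$, every solution $u$ of \eqref{1.1}, \eqref{1.2}, and every
$\omega\Subset\Omega$, there is $T_0>0$ such that $u=0$ almost everywhere in
$\omega\times(0,T_0)$. The problem is to describe the functions $\beta$ for
which this happens.

For the one-dimensional filtration equation $v_t=\phi(v)_{xx}$ the answer is the
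classical condition $\int_0 d\phi(v)/v<\infty$. Its sufficiency was proved by
Oleinik, Kalashnikov, and Chzhou~\cite{OKC}, and its necessity by Kalashnikov and
by Peletier~\cite{Peletier}; see the survey~\cite{Kalashnikov}. Extensions to
several variables and to lower-order terms can be found in~\cite{Diaz, GK}.
These results rest on comparison with special solutions. Such solutions are not
available for measurable coefficients, and the comparison principle itself fails
for $m\ge2$. In those cases energy methods are used. They were developed for
power nonlinearities by Antontsev, D\'{\i}az, V\'eron, Bernis, Shishkov, and
others~\cite{ADS, Bernis, DV, SS}. The work closest to ours is that of Andreucci
and Tedeev~\cite{AT}. They proved finite speed of propagation for the Cauchy
problem of order $2m$ with a non-power nonlinearity subject to a Dini condition.
To our knowledge, no necessary and sufficient condition has been found either
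for $m\ge2$ or for measurable coefficients.

We give such a condition for every $m$ and $p$ and every $\beta$ as above.
Its sufficiency may overlap with~\cite{AT} for the equations treated there.
The contributions claimed here are the necessity, the sufficiency for local
solutions of systems with measurable coefficients and arbitrary $\beta$, and an
estimate of the front that is sharp up to a factor independent of $\beta$.

Several tools in the proofs are borrowed. Summation of a local growth lemma over
a geometric sequence of levels is a technique of the elliptic theory; see
Landis~\cite{Landis} and Kon'kov~\cite{Konkov}. Testing the time-integrated
equation with the solution at a fixed instant goes back to Alt and
Luckhaus~\cite{AL}. Necessity is approached through self-similar solutions, as
in~\cite{Peletier}, and Section~\ref{S6} uses De Giorgi's argument on the measure
of intermediate level sets~\cite{DG}.

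\section{Main results}

Define
$$
	\rho(s)=\left(\frac{s^{p-1}}{\beta(s)}\right)^{1/(mp-1)},
	\qquad
	P(s_1,s_2)=\int_{s_1}^{s_2}\rho(s)\,\frac{ds}{s}.
$$

\begin{Theorem}\label{T2.1}
The following statements are equivalent:
\begin{enumerate}
\item[(a)] $P(0,1)<\infty$;
\item[(b)] equation \eqref{1.1} has finite speed of propagation for every
admissible $A$;
\item[(c)] equation \eqref{1.3} has finite speed of propagation.
\end{enumerate}
\end{Theorem}

The sufficiency comes from an estimate which holds whether or not the integral
converges.

\begin{Theorem}\label{T2.2}
Let $u$ solve \eqref{1.1}, \eqref{1.2}, let $B_{2R}^{x_0}\Subset\Omega$, and put
$$
	M(r)=\left(\frac{1}{T\mes B_r}
	\int_0^T\!\!\int_{B_r^{x_0}}|u|^p\,dx\,dt\right)^{1/p}.
$$
Then either $M(R)=0$ or
\begin{equation}
	P\bigl(\gamma M(R),\,M(2R)\bigr)
	\ge\gamma\left(\frac{R^{mp}}{T}\right)^{1/(mp-1)}.
	\label{2.1}
\end{equation}
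The constant $\gamma>0$ is determined by $n$, $m$, $N$, $p$, $C_1$, and $C_2$.
In particular, it is independent of $\beta$.
\end{Theorem}

\begin{Corollary}\label{C2.1}
If $P(0,1)<\infty$ and a solution of \eqref{1.1}, \eqref{1.2} satisfies
$|u|\le\mu$, then $u=0$ almost everywhere on the set where
$$
	\dist(x,\partial\Omega)>C\,t^{1/(mp)}P(0,\mu)^{1-1/(mp)}.
$$
Here $C$ is determined by $n$, $m$, $N$, $p$, $C_1$, and $C_2$.
\end{Corollary}

By part (i) of the next theorem, this bound is attained for each $\beta$, up to
the value of $C$.

\begin{Theorem}\label{T2.3}
Let $e\in{\mathbb R}^N$ be a unit vector and $\Omega=\{x_1>0\}$. For every
$\mu>0$ there is a bounded function $U_\mu\in C^m([0,\infty))$ with
$U_\mu(0)=\mu$ such that $u_\mu(x,t)=U_\mu(x_1t^{-1/(mp)})\,e$ solves
\eqref{1.3}, \eqref{1.2} for all $T$. These solutions have the following
properties.
\begin{enumerate}
\item[(i)] If $U_\mu=0$ on $[Y,\infty)$, then
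$Y\ge\gamma_1P(0,\sup|U_\mu|)^{1-1/(mp)}$, where $\gamma_1=\gamma_1(m,p)>0$.
In particular, $U_\mu$ has unbounded support if $P(0,1)=\infty$.
\item[(ii)] If $P(1,\infty)=\infty$, then
$\|u_\mu\|_{L_p(B\times(0,T))}\to\infty$ as $\mu\to\infty$ for every ball
$B\Subset\Omega$ and every $T$.
\end{enumerate}
\end{Theorem}

The same integral, taken at infinity, decides whether there are interior bounds
independent of the lateral data. For the fast diffusion equation, bounds of this
kind are due to Herrero and Pierre~\cite{HP}.

\begin{Corollary}\label{C2.2}
If $P(1,\infty)<\infty$, then the set of all solutions of \eqref{1.1},
\eqref{1.2} is bounded in $L_p(\omega\times(0,T))$ for every
$\omega\Subset\Omega$. If $P(1,\infty)=\infty$, this is false for \eqref{1.3} in
a half-space.
\end{Corollary}

For $m\ge2$ we prove the necessity of (a) for the model equation, and do not
assert it for each individual $A$. For scalar equations of second order there is
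a converse for every $A$. By a \emph{supersolution} we mean a function which has
the above integrability properties locally in $\Omega\times(0,T)$ and satisfies
\eqref{1.4} with the sign $\le$ for all non-negative
$\varphi\in C_0^\infty(\Omega\times(0,T))$.

\begin{Theorem}\label{T2.4}
Let $m=N=1$ and let $u\ge0$ be a supersolution of \eqref{1.1}.
\begin{enumerate}
\item[(i)] Let $B_{2R}^{x_0}\Subset\Omega$, $\mu>0$, and $0<\varepsilon<1$.
Suppose that, for all $t$ in a set $S\subset(\varepsilon T,T)$ with
$\mes S\ge\varepsilon T$, each of the sets $\{u(\cdot,t)=0\}$ and
$\{u(\cdot,t)\ge\mu\}$ meets $B_R^{x_0}$ in measure at least $\varepsilon R^n$.
Then
$$
	P(0,\mu)\le C\left(\frac{R^p}{T}\right)^{1/(p-1)},
	\qquad C=C(n,p,C_1,C_2,\varepsilon).
$$
\item[(ii)] If $P(0,1)=\infty$ and $\Omega$ is connected, then for almost every
$t$ either $u(\cdot,t)=0$ almost everywhere in $\Omega$ or $u(\cdot,t)>0$ almost
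everywhere in $\Omega$.
\end{enumerate}
\end{Theorem}

\begin{Example}
Take the equation $v_t=\diver(a(x,t)D\phi(v))$, where the matrix $a$ is bounded,
measurable, and uniformly elliptic, and $\phi$ is an odd increasing
homeomorphism of $\mathbb R$. With $u=\phi(v)$ and $\beta=\phi^{-1}$,
condition (a) becomes $\int_0d\phi(v)/v<\infty$. By Theorems~\ref{T2.1}
and~\ref{T2.4}, the classical alternative between finite speed of propagation
and instantaneous spreading of positivity holds for every such matrix.
\end{Example}

\begin{Example}
Let $\beta(s)=s^{p-1}|\ln s|^\lambda$ for small $s$. Then (a) means
$\lambda>mp-1$. For instance, $\partial_t\beta(u)+\Delta^2u=0$ with
$\beta(s)=s|\ln s|^\lambda$ has finite speed of propagation exactly when
$\lambda>3$. If $\beta(s)=s^{p-1}$ for all $s$, then \eqref{2.1} is the Gaussian
type bound
$$
	M(R)\le\gamma^{-1}M(2R)\exp\left(-\gamma(R^{mp}/T)^{1/(mp-1)}\right).
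$$
\end{Example}

\begin{proof}[Proof of Theorem~$\ref{T2.1}$ and of the corollaries]
We take Theorems~\ref{T2.2} and~\ref{T2.3} for granted here.
Let (a) hold and $B_{2R}^{x_0}\Subset\Omega$. Write $M_t$ for the mean $M(2R)$
computed with $T$ replaced by $t\le T$. By Theorem~\ref{T2.2}, we have $u=0$ in
$B_R^{x_0}\times(0,t)$ as soon as
\begin{equation}
	t^\varkappa P(0,M_t)<\gamma R^{mp\varkappa}.
	\label{2.2}
\end{equation}
This gives Corollary~\ref{C2.1}. For a general solution, $M_t=O(t^{-1/p})$ as
$t\to0$. Since $\beta(s)\ge\beta(1)$ for $s\ge1$, we also have
$P(0,s)=O(s^{(p-1)\varkappa})$ as $s\to\infty$. The left-hand side of
\eqref{2.2} is therefore $O(t^{\varkappa/p})$, and (b) follows by covering
$\omega$ with finitely many balls.

Clearly (b) implies (c). If (c) holds, the solution $u_1$ of
Theorem~\ref{T2.3} vanishes in some cylinder $\omega\times(0,T_0)$. Then $U_1$
vanishes on a half-line, and (a) follows from Theorem~\ref{T2.3}(i).

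If $P(1,\infty)<\infty$, then $P(s,\infty)\to0$ as $s\to\infty$, so \eqref{2.1}
bounds $M(R)$ independently of $u$. Together with Theorem~\ref{T2.3}(ii), this
proves Corollary~\ref{C2.2}.
\end{proof}

\section{Proof of Theorem~\ref{T2.2}}\label{S3}

In this section and the next, constants depend only on $n$, $m$, $N$, $p$,
$C_1$, $C_2$, and on the parameters explicitly indicated.
Since $(p-1)\varkappa\le1$, the function $\rho(s)/s$ is non-increasing. Hence
\begin{equation}
	\frac{\rho(s)}{2}\le P(s/2,s)\le\rho(s/2),
	\qquad
	P(as_1,as_2)\le aP(s_1,s_2)
	\label{3.1}
\end{equation}
for $s>0$, $a\ge1$, and $s_1\le s_2$.

Extend $u$ by zero to $t\le0$ and put
$$
	G(x,t)=\int_{-\infty}^t|D^mu(x,\tau)|^{p-1}\,d\tau.
$$
For $B_r^x\Subset\Omega$ and $t\le T$ define
\begin{align*}
	E(x,t;r)&=r^{-n-1}\int_{t-r}^t\int_{B_r^x}
	\left(|u|^p+r^{mp}|D^mu|^p\right)dy\,d\tau,
	\\
	F(x,t;r)&=r^{mp-p'-n}\int_{B_r^x}G(y,t)^{p'}\,dy.
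\end{align*}
Both quantities vanish for $t\le0$. The height of each cylinder equals its
radius, which is the scaling of a front moving at constant speed.

Set $\Lambda=2^{p'}$. H\"older's inequality in time gives
\begin{equation}
	F(x,t;r)\le\frac{\Lambda}{2}\bigl(F(x,t-r;r)+E(x,t;r)\bigr).
	\label{3.2}
\end{equation}
The ball $B_r^x$ can be covered by at most $(1+2r/r')^n$ balls of radius $r'$
with centers in $B_r^x$. So there is a constant $C_0\ge1$ such that, if $j\ge1$
and $2^{-j}\le r'/r\le2^j$, then
\begin{equation}
	\begin{aligned}
	E(x,t;r)&\le C_0^j\sup\{E(x',t';r'):|x'-x|\le r,\ t'\le t\},
	\\
	F(x,t;r)&\le C_0^j\sup\{F(x',t;r'):|x'-x|\le r\},
	\end{aligned}
	\label{3.3}
\end{equation}
provided that the balls involved are compactly contained in $\Omega$.

\begin{Lemma}\label{L3.1}
For every $\varepsilon\in(0,1)$ there is $K=K(\varepsilon)\ge1$ with the
following property. If $B_{4r}^x\Subset\Omega$, $t\le T$, $s>0$, and
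\begin{equation}
	F(x,t;4r)\le K^{-1}\left(r^{mp-1}\beta(s)\right)^{p'},
	\label{3.4}
\end{equation}
then
$$
	E(x,t;r)\le\varepsilon E(x,t;4r)+Ks^p+KF(x,t-r;2r).
$$
\end{Lemma}

\begin{Lemma}\label{L3.2}
If $B_{2r}^x\Subset\Omega$, then
$$
	\int_0^T\!\!\int_{B_r^x}|D^mu|^p\,dy\,dt
	\le Cr^{-mp}\int_0^T\!\!\int_{B_{2r}^x}|u|^p\,dy\,dt.
$$
\end{Lemma}

Both lemmas are proved in Section~\ref{S4}.

\begin{proof}[Proof of Theorem~$\ref{T2.2}$]
\emph{Step 1. Constants and normalization.}
Choose $\theta\in(0,1/2]$ with $C_0\theta^p\le1/2$. Let $K$ be the constant of
Lemma~\ref{L3.1} for $\varepsilon=\theta^p/(3C_0^3)$. Fix a positive integer $J$
with $2^J\ge3K\Lambda C_0$, and define $\sigma$, $\ell$, $c$, and $L$ by
$$
	\sigma=(3K)^{-1/p},\quad \ell=2^J,\quad c=8\ell,\quad
	L^{(mp-1)p'}(\sigma\theta)^p=K\Lambda C_0^3.
$$

For $\lambda>0$ the function $u(x_0+\lambda x,Tt)$ solves a problem of the same
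form on the time interval $(0,1)$. The constants $C_1$ and $C_2$ are unchanged,
$\beta$ is replaced by $\lambda^{mp}\beta/T$, and so $P$ is multiplied by
$(T/\lambda^{mp})^\varkappa$. It is therefore enough to treat the case
$$
	x_0=0,\qquad T=1,\qquad R=32\ell,\qquad M(R)>0,
$$
and to show that $P(\gamma M(R),M(2R))\ge\gamma$ for some constant $\gamma>0$.

By Lemma~\ref{L3.2}, there is a constant $a\ge1$ such that the number
$s_0=aM(2R)$ satisfies
\begin{equation}
	E(x,t;\ell)\le s_0^p\quad\mbox{for }|x|\le R+28\ell,\ t\le1.
	\label{3.5}
\end{equation}
Covering $B_R$ by balls of radius $\ell$, we find a constant $b\ge2^{n/p}$ such
that
\begin{equation}
	M(R)\le b\sup_{|x|\le R}E(x,1;\ell)^{1/p}.
	\label{3.6}
\end{equation}
Put $s_k=\theta^ks_0$, and let $k_*$ be the least index with $bs_{k_*}<M(R)$.
As $bs_0\ge M(R)$, we have $k_*\ge1$ and $s_{k_*}\ge\theta M(R)/b$.
We shall prove that
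\begin{equation}
	3L\sum_{j=0}^{k_*}\rho(\sigma s_j)>\ell.
	\label{3.7}
\end{equation}
This implies the theorem, because by \eqref{3.1}
$$
	\sum_{j=0}^{k_*}\rho(\sigma s_j)
	\le2P(\theta\sigma s_{k_*},s_0)
	\le2aP\left(\frac{\theta^2\sigma}{ab}M(R),\,M(2R)\right).
$$

\emph{Step 2. Radii.}
Suppose that \eqref{3.7} is false. For $0\le k\le k_*$ put
$$
	r_k=\max\left\{2^{-k}\ell,\ 2^{k-k_*}\ell,\
	L\max_{0\le j\le k_*}2^{-|k-j|}\rho(\sigma s_j)\right\}.
$$
Then
\begin{equation}
	r_0=r_{k_*}=\ell,\quad
	\frac12\le\frac{r_{k+1}}{r_k}\le2,\quad
	r_k\ge L\rho(\sigma s_k),\quad
	\sum_{k=0}^{k_*}r_k\le5\ell.
	\label{3.8}
\end{equation}
Note also that $r_k<1$ is possible only if $k+J<k_*$.
Let $d_0=R+28\ell$, $d_k=d_{k-1}-4r_k$, and
$$
	\mathcal D_k=\{(x,t):0<t\le1,\ |x|+ct\le d_k\}.
$$
We claim that, for $0\le k\le k_*$,
\begin{equation}
	E(x,t;r_k)\le s_k^p,\quad F(x,t;r_k)\le\Lambda s_k^p
	\quad\mbox{for all }(x,t)\in\mathcal D_k.
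	\label{3.9}
\end{equation}
Since $d_{k_*}\ge R+c$, the set $\mathcal D_{k_*}$ contains every point $(x,1)$
with $|x|\le R$. Thus \eqref{3.9} and \eqref{3.6} give $M(R)\le bs_{k_*}$,
contrary to the choice of $k_*$. So only \eqref{3.9} has to be verified.

\emph{Step 3. Induction in time and in the level.}
For $k=0$, \eqref{3.9} follows from \eqref{3.5} and \eqref{3.2}, because
$t-\ell\le0$. Let $h=\min_kr_k>0$. We prove \eqref{3.9} at the points with
$t\le ih$ by induction on $i$ and, for fixed $i$, by induction on $k$.
For $i=0$ there are no such points.

Let $i,k\ge1$, $(x,t)\in\mathcal D_k$, $t\le ih$, and $r=r_k$. All balls used
below lie in $B_{2R}$. If $|x'-x|\le4r$ and $0<t'\le t$, then
$(x',t')\in\mathcal D_{k-1}$. The hypothesis for the level $k-1$ and
\eqref{3.3} with $j=3$ yield
\begin{equation}
	E(x,t;4r)\le C_0^3\theta^{-p}s_k^p,
	\qquad
	F(x,t;4r)\le C_0^3\Lambda\theta^{-p}s_k^p.
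	\label{3.10}
\end{equation}
By \eqref{3.8}, we have
$(r^{mp-1}\beta(\sigma s_k))^{p'}\ge L^{(mp-1)p'}(\sigma s_k)^p$.
The choice of $L$ now shows that \eqref{3.4} holds with $s=\sigma s_k$.

Next we check that
\begin{equation}
	\max\{F(x,t-r;r),\,F(x,t-r;2r)\}\le\frac{s_k^p}{3K}.
	\label{3.11}
\end{equation}
The left-hand side is zero if $t\le r$. Otherwise $r<1$, so $k+J<k_*$, and
$$
	d_k-d_{k+J}\le4r(2+\dots+2^J)=8(\ell-1)r.
$$
For $|x'-x|\le2r$ this gives
$$
	|x'|+c(t-r)\le d_k+2r-8\ell r\le d_{k+J}.
$$
Hence $(x',t-r)\in\mathcal D_{k+J}$. Also $t-r\le(i-1)h$, so \eqref{3.9} is
already known at this point for the level $k+J$. By \eqref{3.3} with $j=J+1$,
the left-hand side of \eqref{3.11} is at most
$$
	C_0^{J+1}\Lambda\theta^{pJ}s_k^p\le C_0\Lambda2^{-J}s_k^p\le\frac{s_k^p}{3K}.
$$

Apply Lemma~\ref{L3.1} with $s=\sigma s_k$. By \eqref{3.10} and \eqref{3.11},
each of the three terms in its conclusion is at most $s_k^p/3$. Therefore
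$E(x,t;r)\le s_k^p$. Then \eqref{3.2} and \eqref{3.11} give
$F(x,t;r)\le\Lambda s_k^p$, which closes the induction.
\end{proof}

\section{Proof of Lemmas~\ref{L3.1} and~\ref{L3.2}}\label{S4}

Write $w=\beta(u)$ and $A=A(x,t,D^mu)$, both extended by zero to $t\le0$. Put
$$
	\Psi(v)=\int_0^{|v|}\beta(s)\,ds,
	\qquad
	H(v)=v\cdot\beta(v)-\Psi(v).
$$
The function $\Psi$ is convex on ${\mathbb R}^N$ and its gradient is $\beta$.
Both $\Psi(v)$ and $H(v)$ lie between $0$ and $|v|\beta(|v|)$. Convexity gives
\begin{gather}
	|\beta(v_1)|\,|v_2|\le H(v_1)+\Psi(v_2),
	\label{4.1}
	\\
	H(v_1)-H(v_2)\le(\beta(v_1)-\beta(v_2))\cdot v_1.
	\label{4.2}
\end{gather}
An integral with no indicated domain is taken over $\Omega$.

\begin{Lemma}\label{L4.1}
Let $0\le\zeta\in C_0^\infty(\Omega)$. For almost all $\tau<T$,
\begin{equation}
	\int\zeta\,|u(\tau)|\,\beta(|u(\tau)|)\,dy
	\le C_2\int G(\tau)\,|D^m(\zeta u(\tau))|\,dy.
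	\label{4.3}
\end{equation}
For every Lipschitz function $\chi\ge0$ on $\mathbb R$ and every $t\le T$,
\begin{equation}
	\int_{-\infty}^t\chi\int A\cdot D^m(\zeta u)\,dy\,d\tau
	\le\int_{-\infty}^t\chi'\int\zeta H(u)\,dy\,d\tau.
	\label{4.4}
\end{equation}
\end{Lemma}

\begin{proof}
Use \eqref{1.4} with products of a function of $x$ and a function of $t$, the
former running through a countable dense family. For all $\tau$ outside a null
set we obtain
\begin{equation}
	\int w(\tau)\cdot\varphi\,dy
	=-\int_{-\infty}^\tau\int A\cdot D^m\varphi\,dy\,d\tau',
	\qquad\varphi\in C_0^\infty(\Omega).
	\label{4.5}
\end{equation}
We enlarge the null set so that, outside it, $u(\tau)\in W^m_{p,loc}(\Omega)$
and $u(\tau)\cdot w(\tau)\in L_{1,loc}(\Omega)$.

Identity \eqref{4.5} remains true for $\varphi=\zeta u(\tau_1)$ if $\tau_1$ is
also outside the null set. To see this, denote spatial mollification by the
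subscript $\delta$. By \eqref{4.1} and Jensen's inequality,
$$
	|w(\tau)|\,|u_\delta(\tau_1)|\le H(u(\tau))+\bigl(\Psi(u(\tau_1))\bigr)_\delta.
$$
The right-hand side converges in $L_{1,loc}$ as $\delta\to0$. Hence we can pass
to the limit in \eqref{4.5} with $\varphi=\zeta u_\delta(\tau_1)$.
The choice $\tau_1=\tau$ gives \eqref{4.3}.

Let $A_h(\tau)$ be the average of $A$ over the time interval $(\tau-h,\tau)$.
Write \eqref{4.5} at the instants $\tau$ and $\tau-h$, both times with
$\varphi=\zeta u(\tau)$, and subtract. In view of \eqref{4.2},
$$
	\frac1h\int\zeta\bigl(H(u(\tau))-H(u(\tau-h))\bigr)dy
	+\int A_h(\tau)\cdot D^m(\zeta u(\tau))\,dy\le0
$$
for almost all $\tau$. Suppose first that $\chi=0$ in a neighborhood of
$[t,\infty)$. Multiplying by $\chi(\tau)$, integrating, and letting $h\to0$, we
get \eqref{4.4}. In general, apply this to $\chi\chi_j$, where the functions
$\chi_j$ are Lipschitz, non-increasing, vanish near $[t,\infty)$, and increase to
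the indicator of $(-\infty,t)$. The term containing $\chi_j'$ is non-positive
and can be dropped.
\end{proof}

We use the standard interpolation inequality on a ball of radius $r''$
\cite[Chapter~5]{AF}:
$$
	\|D^jv\|_p\le C\left(\delta^{m-j}\|D^mv\|_p+\delta^{-j}\|v\|_p\right),
	\qquad0\le j<m,\quad0<\delta\le r''.
$$
Let $0<r'<r''$ and $B_{r''}^x\Subset\Omega$. By a cut-off function for
$(r',r'')$ we mean $\zeta\in C_0^\infty(B_{r''}^x)$ with $0\le\zeta\le1$,
$\zeta=1$ on $B_{r'}^x$, and $|D^j\zeta|\le C(r''-r')^{-j}$ for $j\le m$.
The Leibniz rule and interpolation show that, for every $\eta\in(0,1)$,
\begin{equation}
	\|D^m(\zeta v)-\zeta D^mv\|_p
	\le\eta\|D^mv\|_p+C_\eta(r''-r')^{-m}\|v\|_p,
	\label{4.6}
\end{equation}
with norms over $B_{r''}^x$. By Young's inequality, it follows that for every
$\eta\in(0,1)$ and at almost every instant
\begin{align}
	\int A\cdot D^m(\zeta u)\,dy
	\ge{}&C_1\int_{B_{r'}^x}|D^mu|^p\,dy-\eta\int_{B_{r''}^x}|D^mu|^p\,dy
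	\nonumber
	\\
	&-\frac{C_\eta}{(r''-r')^{mp}}\int_{B_{r''}^x}|u|^p\,dy.
	\label{4.7}
\end{align}

\begin{proof}[Proof of Lemma~$\ref{L3.2}$]
Let $I_i$ be the integral of $|D^mu|^p$ over $B^x_{(2-2^{-i})r}\times(0,T)$.
From \eqref{4.4} with $\chi=1$ and from \eqref{4.7} with a small $\eta$,
$$
	I_i\le2^{-mp-1}I_{i+1}
	+C2^{imp}r^{-mp}\int_0^T\!\!\int_{B_{2r}^x}|u|^p\,dy\,dt,
	\qquad i\ge0.
$$
The sequence $I_i$ is bounded, so iteration gives the required bound for $I_0$.
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{L3.1}$]
Let $\zeta$ be a cut-off function for $(r,2r)$. Let $\chi$ equal $0$ for
$\tau\le t-2r$, equal $1$ for $\tau\ge t-r$, and be linear in between.
The function $G$ is non-decreasing in time. Hence, by \eqref{4.3} and Young's
inequality, the right-hand side of \eqref{4.4} is at most
$$
	\eta\int_{t-2r}^{t-r}\int|D^m(\zeta u)|^p\,dy\,d\tau
	+C_\eta r^{1-p'}\int_{B_{2r}^x}G(y,t-r)^{p'}\,dy.
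$$
Combine this with \eqref{4.6} and \eqref{4.7}, multiply by $r^{mp-n-1}$, and take
$\eta$ to be a small multiple of $\varepsilon$. The result is
\begin{align}
	E(x,t;r)\le{}&\frac{\varepsilon}{2}E(x,t;4r)+C_\varepsilon F(x,t-r;2r)
	\nonumber
	\\
	&+C_\varepsilon r^{-n-1}\int_{t-2r}^t\int_{B_{2r}^x}|u|^p\,dy\,d\tau.
	\label{4.8}
\end{align}

We estimate the last integral on each time slice separately.
Put $\lambda=K^{-1/(2p')}$, where $K\ge1$ is still to be chosen, and
$$
	Z=Z(\tau)=\left(r^{-n}\int_{B_{4r}^x}
	\left(|u(\tau)|^p+r^{mp}|D^mu(\tau)|^p\right)dy\right)^{1/p}.
$$
Now let $\zeta$ be a cut-off function for $(2r,4r)$. For almost all $\tau<t$,
\eqref{4.6} and \eqref{3.4} give
$$
	\|D^m(\zeta u(\tau))\|_p\le Cr^{n/p-m}Z,
	\qquad
	\|G(\tau)\|_{L_{p'}(B_{4r}^x)}\le C\lambda^2r^{n/p'+m}\beta(s).
$$
Therefore, by \eqref{4.3},
$$
	\int_{B_{2r}^x}|u(\tau)|\,\beta(|u(\tau)|)\,dy\le C\lambda^2r^n\beta(s)Z.
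$$
On the set $X=\{y\in B_{2r}^x:|u(y,\tau)|>s+\lambda Z\}$ the integrand is at
least $\lambda Z\beta(s)$. Thus $\mes X\le C\lambda r^n$; if $Z=0$, this is
trivial. For $q=p(n+1)/n$, the Sobolev embedding theorem gives
$\|u(\tau)\|_{L_q(B_{4r}^x)}\le Cr^{n/q}Z$. Using H\"older's inequality on $X$,
we find
\begin{align*}
	r^{-n}\int_{B_{2r}^x}|u(\tau)|^p\,dy
	&\le C(s+\lambda Z)^p+C\lambda^{1-p/q}Z^p
	\\
	&\le Cs^p+C\lambda^{1/(n+1)}Z^p.
\end{align*}
After integration in $\tau$, the last term of \eqref{4.8} is seen to be at most
$$
	C_\varepsilon'\left(s^p+\lambda^{1/(n+1)}E(x,t;4r)\right),
$$
where $C_\varepsilon'$ does not depend on $K$. The lemma follows if $K$ is so
large that $K\ge\max\{C_\varepsilon,C_\varepsilon'\}$ and
$C_\varepsilon'\lambda^{1/(n+1)}\le\varepsilon/2$.
\end{proof}

\section{Proof of Theorem~\ref{T2.3}}\label{S5}

It is enough to take $N=1$ and $e=1$. Let $\nu=1/(mp)$. For a function $U$ of
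one variable $y$ we write $\Phi=|U^{(m)}|^{p-2}U^{(m)}$. The function
$U(x_1t^{-\nu})$ satisfies \eqref{1.3} in the sense of distributions for
$x_1,t>0$ if $(-1)^m\Phi^{(m)}=\nu y(\beta(U))'$, that is, if
\begin{equation}
	\int\left(\Phi\varphi^{(m)}+\nu\beta(U)(y\varphi)'\right)dy=0
	\label{5.1}
\end{equation}
for all test functions $\varphi$ on $(0,\infty)$. If $U\in W_p^m(0,l)$ satisfies
\eqref{5.1} on $(0,l)$, then
\begin{equation}
	(-1)^m\Phi^{(m-1)}(y)
	=\nu y\beta(U(y))-\nu\int_0^y\beta(U(z))\,dz+\mathrm{const}.
	\label{5.2}
\end{equation}
In particular, $\Phi\in C^{m-1}([0,l])$ and $U\in C^m([0,l])$.

\begin{Lemma}\label{L5.1}
For every $\mu>0$, equation \eqref{5.1} has a solution $U\in C^m([0,\infty))$
such that $U(0)=\mu$, $U^{(m)}\in L_p(0,\infty)$, and $U(y)\to0$ as $y\to\infty$.
\end{Lemma}

\begin{proof}
Fix a smooth function $g$ equal to $\mu$ near $0$ and to $0$ on $[1,\infty)$.
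For $l\ge2$ let $\mathcal W$ be the closure of $C_0^\infty(0,l)$ in $W_p^m(0,l)$.
With $U=g+v$, the left-hand side of \eqref{5.1} defines an operator
$\mathcal A:\mathcal W\to\mathcal W^*$ acting on $v$. Its first part is bounded,
continuous, and monotone. Its second part takes weakly convergent sequences to
strongly convergent ones, since $\mathcal W$ is compactly embedded in $C([0,l])$.
Thus $\mathcal A$ is bounded and pseudomonotone.

Integration by parts gives $\int_0^l\beta(U)(yU)'\,dy=\int_0^lH(U)\,dy$, while
\eqref{4.1} gives $2|\beta(U)(yg)'|\le H(U)+\Psi(2(yg)')$. Hence
$$
	\langle\mathcal Av,v\rangle
	\ge\frac12\int_0^l\left(|U^{(m)}|^p+\nu H(U)\right)dy-C
$$
with $C$ independent of $l$ and $v$. A bounded coercive pseudomonotone operator
from a separable reflexive Banach space to its dual is surjective
\cite[Chapter~2, Theorem~2.7]{Lions}. So \eqref{5.1} has a solution
$U_l\in g+\mathcal W$ on $(0,l)$, and
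\begin{equation}
	\int_0^l\left(|U_l^{(m)}|^p+\nu H(U_l)\right)dy\le2C.
	\label{5.3}
\end{equation}

The derivatives of $U_l$ of order less than $m$ at $y=0$ do not depend on $l$.
Therefore a subsequence of $U_l$ converges locally uniformly on $[0,\infty)$ as
$l\to\infty$. By \eqref{5.2}, the corresponding functions $\Phi_l$ differ from a
locally uniformly convergent sequence by polynomials of degree less than $m$.
These polynomials are bounded in $L_{p'}(0,1)$ by \eqref{5.3}. Along a further
subsequence, $\Phi_l$ and $U_l^{(m)}$ thus converge locally uniformly.
The limit $U$ solves \eqref{5.1}, has $U(0)=\mu$, and satisfies \eqref{5.3} on
$(0,\infty)$.

The function $H(s)=\int_0^{|s|}(\beta(|s|)-\beta(z))\,dz$ is positive for
$s\ne0$ and non-decreasing in $|s|$. So the translates $U(\cdot+j)$ tend to zero
in measure on $[0,1]$ as $j\to\infty$. Since $U^{(m)}\in L_p(0,\infty)$, they
differ from polynomials of degree less than $m$ by functions tending to zero
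uniformly. For such polynomials convergence in measure implies uniform
convergence. Hence $U(y)\to0$.
\end{proof}

We also need a nonlinear variant of the Landau--Kolmogorov inequality.

\begin{Lemma}\label{L5.2}
Suppose that $U\in C^m$ and $\Phi\in C^{m-1}$ on a closed interval of length $r$,
and that $|U|\le s$ and $|\Phi^{(m-1)}|\le s^{p-1}r^{1-mp}$ there, where $s>0$.
Then $|U'|\le Cs/r$ on this interval, with $C=C(m,p)$.
\end{Lemma}

\begin{proof}
By scaling we may take $s=r=1$. Taylor's formula gives a polynomial $\pi$ of
degree at most $m-2$ with $|\Phi-\pi|\le1$; for $m=1$ we take $\pi=0$.
Let $h=\max|\pi|$. There is a subinterval of length $\delta=\delta(m)>0$ on
which $|\pi|\ge h/2$. The $m$th difference of $U$ over this subinterval, with
step $\delta/m$, is at most $2^m$ in absolute value. It equals
$(\delta/m)^mU^{(m)}(y)$ for some $y$ in the subinterval. Consequently
$h/2-1\le(2m/\delta)^{m(p-1)}$. This bounds $\Phi$, and hence $U^{(m)}$, on the
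whole interval. The bound for $U'$ follows by interpolation.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T2.3}$]
Let $U=U_\mu$ be given by Lemma~\ref{L5.1}. The function $u_\mu$ is bounded and
tends to zero locally uniformly in $\Omega$ as $t\to0$. Also
$$
	\int_0^T\!\!\int_0^\infty|D^mu_\mu|^p\,dx_1\,dt
	=\int_0^Tt^{\nu-1}\,dt\int_0^\infty|U^{(m)}|^p\,dy<\infty.
$$
Therefore $u_\mu$ is a solution of \eqref{1.3}, \eqref{1.2}.

(i) Let $U=0$ on $[Y,\infty)$. For $y\le Y$, \eqref{5.2} becomes
$$
	(-1)^m\Phi^{(m-1)}(y)=\nu y\beta(U(y))+\nu\int_y^Y\beta(U(z))\,dz.
$$
Put $V(y)=\sup_{[y,\infty)}|U|$. This function is Lipschitz and non-increasing,
and $|V'|\le|U'|$ almost everywhere. On $[y,\infty)$ we have
$|\Phi^{(m-1)}|\le Y\beta(V(y))$. If $V(y)>0$, then Lemma~\ref{L5.2} applies on
$[y,y+r]$ with $s=V(y)$ and $r=Y^{-\varkappa}\rho(s)$. It gives
$$
	\frac{\rho(V)}{V}|V'|\le CY^\varkappa
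	\quad\mbox{almost everywhere on }\{V>0\}.
$$
Integrating over this set, we get $P(0,V(0))\le CY^{1+\varkappa}$.
Since $1/(1+\varkappa)=1-1/(mp)$, this proves (i).

(ii) Suppose that the norms of $u_\mu$ in $L_p(B\times(0,T))$ stay bounded along
a sequence $\mu\to\infty$. In the rest of the proof, constants may depend on
anything except $\mu$. By Lemma~\ref{L3.2} and Fubini's theorem, for each $\mu$
in the sequence there is $t\in(T/2,T)$ such that the $W_p^m$-norm of
$u_\mu(\cdot,t)$ on a fixed cube is at most $C$. Hence there is an interval
$I=[Y,Y+h]$, with $Y\le C$ and with $h>0$ independent of $\mu$, such that
$\|U\|_{W_p^m(I)}\le C$.

It follows that $|U|\le C$ on $I$. By \eqref{5.2}, the oscillation of
$\Phi^{(m-1)}$ on $I$ is at most $C$. The average of $\Phi^{(m-1)}$ against a
smooth bump function supported in $I$ is also bounded, because
$\|\Phi\|_{L_{p'}(I)}\le C$. Thus $|\Phi^{(m-1)}|\le C$ on $I$.

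For $0\le y\le Y$ put $V(y)=\max\{1,\max_{[y,Y+h]}|U|\}$. Using \eqref{5.2} once
more, we get $|\Phi^{(m-1)}|\le C\beta(V(y))$ on $[y,Y+h]$.
Apply Lemma~\ref{L5.2} with $s=V(y)$ and $r=\min\{h,C^{-\varkappa}\rho(s)\}$,
and integrate over $(0,Y)$ as in (i). This gives
$$
	\int_{V(Y)}^{V(0)}\min\{1,\rho(s)\}\,\frac{ds}{s}\le C.
$$
As $V(Y)\le C$ and $V(0)\ge\mu$, the function $\min\{1,\rho(s)\}/s$ is integrable
at infinity. If $\rho(s)\ge1$, then $\rho\ge1/2$ on $[s/2,s]$. So $\rho(s)<1$ for
all large $s$, and $P(1,\infty)<\infty$. This proves (ii).
\end{proof}

\section{Proof of Theorem~\ref{T2.4}}\label{S6}

(i) The change of variables used in Section~\ref{S3} reduces the matter to
$x_0=0$ and $R=T=1$. Constants below depend only on $n$, $p$, $C_1$, $C_2$, and
$\varepsilon$. For $k>0$ and $v\ge0$ put
$$
	H_k(v)=\int_v^\infty(k-s)_+\,d\beta(s).
$$
Then $0\le H_k\le k\beta(k)$. Since $(k-s)_+$ is non-increasing in $s$,
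\begin{equation}
	(\beta(v_1)-\beta(v_2))(k-v_1)_+\le H_k(v_2)-H_k(v_1),
	\qquad v_1,v_2\ge0.
	\label{6.1}
\end{equation}

In the notation of Section~\ref{S4}, a supersolution satisfies
$$
	\frac1h\int(w(\tau)-w(\tau-h))\varphi\,dy+\int A_h(\tau)\cdot D\varphi\,dy\ge0
$$
for almost all $\tau\in(h,1)$ and all non-negative
$\varphi\in C_0^\infty(\Omega)$. Let $\zeta$ be a cut-off function for $(1,2)$.
By mollification we may take the bounded function
$\varphi=\zeta^p(k-u(\tau))_+$. Use \eqref{6.1}, multiply by a Lipschitz function
$\chi\ge0$ with compact support in $(0,1)$, integrate, and let $h\to0$.
We obtain
\begin{align*}
	C_1\iint_{\{u<k\}}\chi\zeta^p|Du|^p\,dy\,d\tau
	\le{}&\iint\chi'\zeta^pH_k(u)\,dy\,d\tau
	\\
	&+Ck\iint_{\{u<k\}}\chi\zeta^{p-1}|Du|^{p-1}\,dy\,d\tau.
\end{align*}
Let $\chi$ increase from $0$ to $1$ on $[\varepsilon/2,\varepsilon]$ and decrease
back to $0$ arbitrarily close to $\tau=1$. Young's inequality then gives
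\begin{equation}
	\int_\varepsilon^1\int_{B_1\cap\{u<k\}}|Du|^p\,dy\,d\tau
	\le C\left(k^p+k\beta(k)\right).
	\label{6.2}
\end{equation}

Let $k\le\mu$. For $\tau\in S$, the function $\min\{k,\max\{u(\tau),k/2\}\}$
takes each of the values $k/2$ and $k$ on a subset of $B_1$ of measure at least
$\varepsilon$. By the Poincar\'e inequality in $L_1(B_1)$,
$$
	k\le C\int_{B_1\cap\{k/2<u(\tau)<k\}}|Du(\tau)|\,dy
	\quad\mbox{for almost all }\tau\in S.
$$
Let $X_k$ be the part of $B_1\times(\varepsilon,1)$ where $k/2<u<k$.
Integrating over $S$ and using H\"older's inequality and \eqref{6.2}, we get
$k\le C(k^p+k\beta(k))^{1/p}(\mes X_k)^{1/p'}$. As $m=1$, this implies
$$
	\min\{1,\rho(k)\}\le C\mes X_k.
$$
The sets $X_k$ with $k=2^{-j}\mu$ are disjoint. So the numbers
$\rho_j=\rho(2^{-j}\mu)$ satisfy $\sum_{j\ge0}\min\{1,\rho_j\}\le C$.
Moreover, $\rho_{j+1}\ge\rho_j/2$. Thus, if some $\rho_j$ exceeds $2^i$, then at
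least $i$ terms of the last sum equal $1$. It follows that $\sup_j\rho_j\le C$,
and hence $\sum_j\rho_j\le C$. By \eqref{3.1}, $P(0,\mu)\le C$.

(ii) Fix a ball $B_R^{x_0}$ with $B_{2R}^{x_0}\Subset\Omega$. Consider the
instants $t$ at which both $\{u(\cdot,t)=0\}$ and $\{u(\cdot,t)>0\}$ meet this
ball in sets of positive measure. If these instants formed a set of positive
measure, the hypothesis of (i) would hold for sufficiently small $\mu$ and
$\varepsilon$. This is impossible, since $P(0,\mu)=\infty$.
Now cover $\Omega$ by countably many such balls. For almost every $t$, on each
of them $u(\cdot,t)$ is either zero almost everywhere or positive almost
everywhere. As $\Omega$ is connected, the same alternative occurs on all the
balls.
\qed

\end{document}
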